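\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TP}{\mathbb T_P}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal Decay of Periodic Entropy Solutions]{Optimal Decay in $L^\infty$
of Periodic Entropy Solutions to Anisotropic Degenerate
Parabolic-Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


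\begin{abstract}
We determine how fast periodic entropy solutions of anisotropic degenerate
parabolic-hyperbolic equations approach their mean in $L^\infty$. For every
locally Lipschitz flux and every locally bounded nonnegative diffusion matrix,
the worst-case time needed to halve an oscillation of size $h$ is of order
$h/\D(h)$, where $\D$ is an explicit modulus of nonlinearity and diffusivity.
The upper and lower bounds differ by a dimensional constant and by a factor
four in the argument of $\D$. This gives a necessary and sufficient condition
for convergence in $L^\infty$, which holds under the hypothesis used by Chen and
Perthame for convergence in $L^1$. It also gives the exact algebraic rates, such
as $t^{-1/d}$ for the $d$-dimensional Burgers equation. The proof rests on a
translation estimate for level sets, applied to maxima of translates of the
solution along a chain of non-overlapping intervals of states.
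\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rate of decay, in the uniform norm, of periodic
solutions to the Cauchy problem
\begin{gather}
\p_t u+\nabla_x\cdot f(u)=\nabla_x\cdot(A(u)\nabla_xu),
\qquad x\in\R^d,\quad t>0,\label{eq}\\
u|_{t=0}=u_0\in L^\infty(\TP),\label{data}
\end{gather}
where $\TP=\prod_{i=1}^d\R/P_i\mathbb Z$. The standing assumptions are
\begin{equation}\label{ass}
a:=f'\in L^\infty_{\rm loc}(\R;\R^d),\qquad
A\in L^\infty_{\rm loc}(\R;\R^{d\times d}),\qquad A=A^\top\ge0 .
\end{equation}
We give $\TP$ total measure one, and write $\bar u=\int_{\TP}u_0\,dx$ for the
mean and $\LL=\prod_i(2\pi/P_i)\mathbb Z$ for the lattice of frequencies.
Suprema and infima of solutions are essential ones, and $\osc=\sup-\inf$.
The letter $C$ denotes constants that depend only on $d$.

Entropy solutions of \eqref{eq} were constructed by Chen and Perthame
\cite{CP03}. In \cite{CP09} they proved that $u(t)\to\bar u$ in $L^1(\TP)$,
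without a rate, provided that for every $\delta>0$
\begin{equation}\label{CP}
\lim_{\lambda\to0}\ \sup_{|\tau|+|\kappa|\ge\delta}\ \int_{|\xi|\le\|u_0\|_\infty}
\frac{\lambda\,d\xi}{\lambda+|\tau+a(\xi)\cdot\kappa|^2+(\kappa^\top A(\xi)\kappa)^2}=0 .
\end{equation}
We replace this hypothesis by a quantity that is defined for all $f$ and $A$.
For a compact interval $J$, always of positive length $|J|$, and for
$\kappa\in\R^d$, set
$$
\cN_J(\kappa)=\min_{\tau\in\R}\ \osc_{\xi\in J}\big(\tau\xi+\kappa\cdot f(\xi)\big),
\qquad
\cQ_J(\kappa)=\int_J\kappa^\top A(\xi)\kappa\,d\xi .
$$
Both $\cN_J$ and $\sqrt{\cQ_J}$ are seminorms. The
\emph{nonlinearity-diffusivity modulus} is
\begin{equation}\label{modulus}
\D(J)=\inf_{\kappa\in\LL\setminus\{0\}}\D_\kappa(J),\qquad
\D_\kappa(J)=\cN_J(\kappa)+\cQ_J(\kappa).
\end{equation}
For a compact interval $I$ and $0<h\le|I|$, let $\D_I(h)$ be the infimum of
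$\D(J)$ over the intervals $J\subset I$ of length $h$; it is nondecreasing in
$h$. Let the \emph{half-life} $\mathcal T_I(h)$ be the infimum of the times $t$
such that $\osc u(t)\le h/2$ for all data with values in $I$ and
$\osc u_0\le h$. Our main result, in which $1/0=\infty$, reads as follows.

\begin{theorem}[Main theorem]\label{thm:main}
Assume only \eqref{ass}.

{\rm (i)} Let $u$ be the entropy solution of \eqref{eq}--\eqref{data} and let
$t>0$. If the open interval $(\inf u(t),\sup u(t))$ contains two compact
intervals $J_1,J_2$ with disjoint interiors, then
\begin{equation}\label{upper}
\min\{\D(J_1),\D(J_2)\}\le \frac{C\,\osc u_0}{t}.
\end{equation}

{\rm (ii)} Let $|J|=h$ and $0<t<h/(8\D(J))$. There is a solution with values in
$J$, whose mean is the midpoint of $J$, such that $\|u(t)-\bar u\|_{L^1}>h/4$.

{\rm (iii)} For every compact interval $I$ and $0<h\le|I|$,
\begin{equation}\label{halflife}
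\frac{h}{8\,\D_I(h)}\le \mathcal T_I(h)\le\frac{C\,h}{\D_I(h/4)} .
\end{equation}
\end{theorem}

The constant $C$ does not depend on $f$, $A$, the periods or the data. In (i),
two intervals cannot be replaced by one; see Remark \ref{rem:two}. The
qualitative condition behind \eqref{halflife} is the following condition on an
interval $I$:
\begin{equation}\label{N}
\begin{gathered}
\text{there are no $\kappa\in\R^d\setminus\{0\}$ and $J\subset I$ such that}\\
\text{$\kappa\cdot f$ is affine on $J$ and $\kappa^\top A\kappa=0$ a.e.\ on $J$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:rate}
Assume \eqref{ass}, and let $I$ be a compact interval.

{\rm (i)} The following are equivalent: {\rm (a)} condition \eqref{N};
{\rm (b)} every solution with values in $I$ tends to its mean in $L^\infty$;
{\rm (c)} these solutions tend to their means in $L^1$, uniformly in $u_0$.
In that case they satisfy, for $0<h<|I|$,
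\begin{equation}\label{rate}
\|u(t)-\bar u\|_{L^\infty}\le h\qquad\text{whenever}\quad
t>C\int_{h/4}^{|I|}\frac{ds}{\D_I(s)} .
\end{equation}

{\rm (ii)} Any solution whose mean lies in the interior of an interval
satisfying \eqref{N} tends to its mean in $L^\infty$.

{\rm (iii)} Let $m>0$ and $1\le q\le\infty$. There is a constant $K$ such that
$\|u(t)-\bar u\|_{L^q}\le Kt^{-1/m}$ for all $t>0$ and all solutions with values
in $I$ if and only if $\D_I(h)\ge\gamma h^{m+1}$ for some $\gamma>0$ and all
$h\le|I|$. One may then take $K=C(d,m)\gamma^{-1/m}$.
\end{theorem}

Condition \eqref{CP} implies \eqref{N} on $[-\|u_0\|_\infty,\|u_0\|_\infty]$,
since a degenerate interval $J$ keeps the supremum in \eqref{CP} above $|J|$.
Hence the convergence in \cite{CP09} takes place in $L^\infty$, at the rate
\eqref{rate}. Examples of exact rates are given in Section 4. Optimality is
always meant in the worst case over the data.

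For $A=0$, rates in one and two dimensions go back to Lax \cite{Lax} and to
Engquist and E \cite{EE}. Convergence in $L^1$ in any dimension was proved under
various conditions in \cite{CF,DV,Da,Pa13}. For equation \eqref{eq}, Panov
\cite{Pa20} found the exact condition for $L^1$ convergence, even for continuous
fluxes: no $\kappa\in\LL\setminus\{0\}$ is degenerate on a neighborhood of
$\bar u$. His theorem gives no rate. Theorem \ref{thm:rate} shows that all real
directions matter as soon as one asks for convergence in $L^\infty$, or for a
rate independent of the data. Under Panov's condition we obtain a rate that
depends on the data; see Remark \ref{rem:panov}.

The closest quantitative results that we know concern $A=0$ and fluxes with a
nondegeneracy of power type, as in \cite{LPT}. For such fluxes, Gess and
Souganidis \cite{GS} proved an algebraic rate in $L^1$. Silvestre \cite{Si}
proved an $L^1$--$L^\infty$ estimate by De Giorgi's method and noted that it
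gives uniform convergence of periodic solutions. For $d=1$ and $A=0$, the
modulus $\D_I$ is essentially the distance to affine functions used by Marconi
\cite{Ma} in regularity estimates.

De Giorgi's iteration needs a lower bound for the nondegeneracy on short
intervals of states, and \eqref{N} provides none. We therefore argue
differently. We first show that a level set can be translated by certain
vectors and still lie in a lower level set, up to a small error. The estimate
holds, with the same constant, for any maximum of translates of $u$. We apply it
successively on non-overlapping subintervals of $J$, with translations whose
sums are dense in the torus and with summable errors. An arbitrarily small set
where $u$ lies above $J$ then forces $u$ to exceed $\min J$ on most of the torus.
The regularization by resolvents comes from the proofs of averaging lemmas, as
in \cite{CP09}. The choice of levels enclosing little mass is De Giorgi's, and
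the summation over scales is a form of Kolmogorov's chaining. For $A=0$, the
fact that maxima of subsolutions are subsolutions appears in \cite{Si}, where it
is attributed to Lions and Souganidis.

Section 2 recalls entropy solutions and proves the translation estimate.
Theorem \ref{thm:main} is proved in Section 3, and Theorem \ref{thm:rate} in
Section 4.

\section{Entropy Solutions and Translation of Level Sets}

We begin with the notion of solution of \cite{CP03}, in the form used in
\cite{Pa20}. Put $B(\xi)=\int_0^\xi A$ and
$\Sigma^\psi(\xi)=\int_0^\xi\psi A^{1/2}$.

\begin{definition}
A function $u\in L^\infty((0,\infty)\times\TP)$ is an entropy solution of
\eqref{eq}--\eqref{data} if

\noindent{\rm (i)} $\nabla_x\cdot\Sigma^1(u)\in L^2_{\rm loc}$, and
$\nabla_x\cdot\Sigma^\psi(u)=\psi(u)\nabla_x\cdot\Sigma^1(u)$ for all $\psi\in C^1(\R)$;

\noindent{\rm (ii)} for every convex $\eta\in C^2(\R)$, in the sense of distributions,
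$$
\p_t\eta(u)+\nabla_x\cdot\int_0^u\eta'a\,d\xi-\nabla_x^2:\int_0^u\eta'A\,d\xi
\le-\eta''(u)\,|\nabla_x\cdot\Sigma^1(u)|^2;
$$

\noindent{\rm (iii)} $u(t)\to u_0$ in $L^1(\TP)$ as $t\to0$, outside a null set of times.
\end{definition}

Only the following known properties will be used. See \cite{CP03}, and
\cite[Section 2]{Pa20} for the periodic case; continuity in time follows from
the contraction property applied to time shifts.

\begin{theorem}\label{thm:known}
Under \eqref{ass}, problem \eqref{eq}--\eqref{data} has a unique entropy
solution $u(t)=S_tu_0$. It belongs to $C([0,\infty);L^1(\TP))$ and is a weak
solution of $\p_tu+\nabla_x\cdot f(u)-\nabla_x^2:B(u)=0$. The semigroup $S_t$ is
a contraction in $L^1$, commutes with translations, and preserves constants,
means and order.
\end{theorem}

In particular, $\sup u(t)$, $-\inf u(t)$ and $\int(u(t)-\xi)_\pm\,dx$ are
nonincreasing in $t$.

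Let $X=\R\times\TP$, with points $z=(t,x)$ and frequencies
$\zeta=(\tau,\kappa)$. Put
$$
F(\xi)=(\xi,f(\xi)),\qquad \Gamma(\xi)=(\xi,f(\xi),B(\xi))\in\R^n,\qquad
n=\tfrac12(d+1)(d+2).
$$
For an $\R^n$-valued function $G=(G_0,G_1,G_2)$ on $X$, put
$\cL G=\p_tG_0+\nabla_x\cdot G_1-\nabla_x^2:G_2$. We write $w\vee\xi=\max\{w,\xi\}$.

\begin{lemma}\label{lem:max}
Let $w$ be the maximum of finitely many periodic entropy solutions defined for
$t\ge t_1$. For $t_2>t_1$ and $\xi\in\R$, let
$$
G_\xi=\one_{(t_1,t_2)}(t)\,\big(\Gamma(w\vee\xi)-\Gamma(\xi)\big).
$$
Then $\cL G_\xi$ is a measure on $X$ of total variation at most
$2\int(w(t_1)-\xi)_+\,dx$.
\end{lemma}

\begin{proof}
The function $v=w\vee\xi$ is also a finite maximum of solutions. Hence
$v(t+s)\le S_sv(t)$ by order preservation. Let $\varphi\ge0$ be smooth on $X$.
The weak formulation for $S_sv(t)$ shows that the upper right Dini derivative of
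$\int v\varphi\,dx$ at $t$ is at most
$$
\int\big(v\,\p_t\varphi+f(v)\cdot\nabla_x\varphi+B(v):\nabla_x^2\varphi\big)\,dx .
$$
Both integrals are continuous in $t$, so this inequality can be integrated over
$(t_1,t_2)$. Subtracting the corresponding identity for the constant $\xi$, we
get
$$
\langle\cL G_\xi,\varphi\rangle\le\int(w(t_1)-\xi)_+\,\varphi(t_1)\,dx .
$$
Thus $\cL G_\xi=(w(t_1)-\xi)_+\delta_{t=t_1}-\mu$ for a nonnegative measure $\mu$
with compact support. Testing with $\varphi=1$ shows that the two terms have the
same mass.
\end{proof}

We now describe the admissible translations. For $\Lambda>0$, let
$K_\Lambda(J)\subset\R^{1+d}$ be the compact symmetric convex set whose support
function is the seminorm
$$
\zeta=(\tau,\kappa)\longmapsto
\Lambda\,\osc_J(\zeta\cdot F)+\big(\Lambda\,\cQ_J(\kappa)\big)^{1/2}.
$$
Support functions add under Minkowski sums, and their order determines
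inclusion. Hence, if $J$ is divided into consecutive intervals $J'_j$ and if
$N\ge1$,
\begin{equation}\label{Kprop}
K_\Lambda(J)\subset\sum_jK_\Lambda(J'_j),\qquad NK_\Lambda(J)\subset K_{N^2\Lambda}(J).
\end{equation}
Also, the time component of a vector of $K_\Lambda(J)$ is at most $\Lambda|J|$
in absolute value.

We shall use twice the following form of Auerbach's lemma. A compact set
$\cG\ne\{0\}$ in a finite-dimensional space contains a basis of its span in
which all points of $\cG$ have coordinates in $[-1,1]$. Indeed, it suffices to
maximize the determinant and apply Cramer's rule. We call such a basis
\emph{maximal}.

\begin{lemma}[Translation estimate]\label{lem:trans}
Let $T,M,\Lambda>0$ and $J=[\alpha,\beta]$. Let $w\le\alpha+M$ be the maximum of
finitely many periodic entropy solutions defined for $t\ge T$. Put
$\Omega=(T,4T)\times\TP$ and $E_\xi=\{z\in\Omega:w(z)>\xi\}$. Then, for every
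$y\in K_\Lambda(J)$,
\begin{equation}\label{trans}
\big|\{z\in X:\ z+y\in E_\beta,\ z\notin E_\alpha\}\big|
\le CT\Big(\frac{\Lambda M}{T}\Big)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $J'=[\alpha',\beta']\subset J$, let $\chi$ be the indicator function of
$\{z\in\Omega:w\ge\beta'\}$, and let $Z=\{z\in\Omega:\alpha'<w<\beta'\}$. In
Steps 1--3 we prove that, for all $\Lambda'>0$ and $y\in K_{\Lambda'}(J')$,
\begin{equation}\label{single}
\big|\{z\in X:\chi(z+y)\ne\chi(z)\}\big|\le C\big(|Z|+\sqrt{\Lambda'MT}\,\big).
\end{equation}

\smallskip
\emph{1. Equations for $\chi$.}
Let $\cG=\{\Gamma(\eta)-\Gamma(\xi):\alpha'\le\xi\le\eta\le\beta'\}$, and let
$\gamma_k=\Gamma(\eta_k)-\Gamma(\xi_k)$ be a maximal basis of $\cG$; it has at
most $n$ elements. Take $G_\xi$ from Lemma \ref{lem:max} with
$(t_1,t_2)=(T,4T)$. The function $G_{\xi_k}-G_{\eta_k}$ equals $\gamma_k$ where
$\chi=1$, takes values in $\cG$ on $Z$, and vanishes elsewhere. Therefore
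$$
G_{\xi_k}-G_{\eta_k}=\chi\gamma_k+\sum_lg_{kl}\gamma_l,\qquad |g_{kl}|\le\one_Z .
$$
For $\gamma\in\cG$, the operator $g\mapsto\cL(g\gamma)$ has the symbol
$$
\ell_\gamma(\zeta)=i\,\zeta\cdot\big(F(\eta)-F(\xi)\big)
+\kappa^\top\big(B(\eta)-B(\xi)\big)\kappa,\qquad \operatorname{Re}\ell_\gamma\ge0 .
$$
Write $\ell_k=\ell_{\gamma_k}$. Applying $\cL$ and taking Fourier transforms on
$X$, we find
\begin{equation}\label{fourier}
\ell_k\widehat\chi=\widehat{\nu_k}-\sum_l\ell_l\,\widehat{g_{kl}},
\end{equation}
where $\nu_k$ is a measure of total variation at most $4M$, by Lemma \ref{lem:max}.

\smallskip
\emph{2. Regularization.}
For $s\ge0$, the function $e^{-s\ell_k}$ is the Fourier transform of a
probability measure on $X$: a possibly degenerate Gaussian in $x$, carried by a
single time. The same then holds for
$(1+s\ell_k)^{-1}=\int_0^\infty e^{-r}e^{-rs\ell_k}dr$. Define probability
measures $\Pi_s$ and, for $R>0$, nonnegative measures $H_k$ of mass $2R$, by
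$$
\widehat{\Pi_s}=\prod_k(1+s\ell_k)^{-2},\qquad
\widehat{H_k}=2\int_0^R(1+s\ell_k)^{-1}\,\widehat{\Pi_s}\,ds .
$$
Differentiation in $s$ gives $1-\widehat{\Pi_R}=\sum_k\ell_k\widehat{H_k}$.
Since $|1+s\ell_l|^2\ge1+s^2|\ell_l|^2$ for every $l$,
$$
|\ell_l\widehat{H_k}|\le2\int_0^\infty\frac{|\ell_l|\,ds}{1+s^2|\ell_l|^2}\le\pi .
$$
It follows from \eqref{fourier} and Plancherel's theorem that
\begin{equation}\label{decomp}
\chi=\Pi_R*\chi+e_1+e_2,\qquad \|e_1\|_{L^1}\le CRM,\qquad\|e_2\|^2_{L^2}\le C|Z|,
\end{equation}
with $e_1=\sum_kH_k*\nu_k$ and
$\widehat{e_2}=-\sum_{k,l}\ell_l\widehat{H_k}\,\widehat{g_{kl}}$. The finite
measure $e_1$ is a function because the other three terms belong to $L^2$.

\smallskip
\emph{3. Proof of \eqref{single}.}
We may assume $\Lambda'M\le T$, since the left side is at most $6T$. Take
$R=(\Lambda'T/M)^{1/2}\ge\Lambda'$, and put $b=\max_k|\ell_k(\zeta)|$. Then
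$|\ell_\gamma|\le nb$ for all $\gamma\in\cG$, so that $\osc_{J'}(\zeta\cdot F)$
and $\cQ_{J'}(\kappa)$ are both at most $nb$. Hence
$$
|e^{i\zeta\cdot y}-1|\,|\widehat{\Pi_R}|
\le\frac{n\Lambda'b+(n\Lambda'b)^{1/2}}{1+R^2b^2}\le2n\Big(\frac{\Lambda'}{R}\Big)^{1/2},
$$
and $\|\Pi_R*\chi(\cdot+y)-\Pi_R*\chi\|_{L^2}^2\le C\Lambda'T/R$. Where
$\chi(\cdot+y)-\chi$ is not zero, it has modulus one. By \eqref{decomp} and
Chebyshev's inequality, this happens on a set of measure at most
$C(\Lambda'T/R+RM+|Z|)$. This is \eqref{single}.

\smallskip
\emph{4. Choice of levels.}
We may assume $\varepsilon:=\Lambda M/T\le1$. Let
$N=\lceil\varepsilon^{-1/4}\rceil$. Using the quantiles of $w$ on $\Omega$,
divide $J$ into at most $N$ intervals $J'_j$, numbered from left to right, such
that the corresponding sets $Z_j$ have measure at most $3T/N$. Let $\chi_j$ be
the corresponding indicator functions; they decrease with $j$.

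By \eqref{Kprop}, $y=\sum_jy_j$ with $y_j\in K_\Lambda(J'_j)$. Carath\'eodory's
theorem, applied to the average of the $y_j$, gives
$$
y=\sum_{i=1}^rs_iy_{j_i},\qquad r\le d+2,\qquad 0\le s_i\le N,\qquad j_1<\dots<j_r .
$$
Moreover $s_iy_{j_i}\in K_{N^2\Lambda}(J'_{j_i})$. Put $z_0=z$ and
$z_i=z_{i-1}+s_iy_{j_i}$. By \eqref{single}, we have
$\chi_{j_i}(z_i)=\chi_{j_i}(z_{i-1})$ for all $i$, except for $z$ in a set of
measure at most
$$
C\big(T/N+N\sqrt{\Lambda MT}\,\big)\le CT\varepsilon^{1/4}.
$$
If $z$ is outside this set and $z+y\in E_\beta$, then
$$
1=\chi_{j_r}(z_r)=\chi_{j_r}(z_{r-1})\le\chi_{j_{r-1}}(z_{r-1})=\dots=\chi_{j_1}(z),
$$
so $z\in E_\alpha$.
\end{proof}

\section{Decay of the Oscillation: Proof of Theorem \ref{thm:main}}

We need two classical results.

The first is the Hobby--Rice theorem \cite{HR}. Given $g\in L^1(J;\R^p)$, there
is a function $\epsilon:J\to\{-1,1\}$ with at most $p$ jumps such that
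$\int_J\epsilon g\,d\xi=0$.

The second is Khinchine's flatness theorem (see \cite{KL}), in the following
form. There is $\theta=\theta(d)\ge1$ such that every compact symmetric convex
set $U\subset\R^d$ satisfying
\begin{equation}\label{flat}
\max_{y\in U}\kappa\cdot y\ge\theta\qquad\text{for all }\kappa\in\LL\setminus\{0\}
\end{equation}
projects onto the whole of $\TP$.

The proof has six steps. Let $M=\osc u_0$, $T>0$ and
$\Omega'=(2T,3T)\times\TP$. Steps 1--4 establish the following claim. \emph{If
$J=[\alpha,\beta]\subset[\inf u_0,\sup u_0]$, $\D(J)>0$ and $\sup u(3T)>\beta$,
then}
\begin{equation}\label{claim}
\big|\{z\in\Omega':u(z)\le\alpha\}\big|\le CT\Big(\frac{M}{T\,\D(J)}\Big)^{1/4}.
\end{equation}

\medskip
\emph{1. A dense set of translations.}
Put $\Lambda=2\theta^2/\D(J)$. We may assume that
\begin{equation}\label{small}
2(d+1)\Lambda M\le T,
\end{equation}
since otherwise \eqref{claim} is trivial. Let $U\subset\R^d$ be the compact
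symmetric convex set with support function
$\Lambda\cN_J+(\Lambda\cQ_J)^{1/2}$. Then $\{0\}\times U\subset K_\Lambda(J)$.
For $\kappa\in\LL\setminus\{0\}$, one of the numbers $\Lambda\cN_J(\kappa)$ and
$\Lambda\cQ_J(\kappa)$ is at least $\theta^2$. Hence \eqref{flat} holds, and $U$
projects onto $\TP$.

Let $Y\ni0$ be a maximal $\frac14$-separated subset of $U$, for the norm on the
span of $U$ whose unit ball is $U$. Then $U\subset Y+\frac14U$, and $\#Y\le9^d$
by comparison of volumes. The finite sets
$$
V_k=Y+4^{-1}Y+\dots+4^{1-k}Y
$$
increase with $k$, and $U\subset V_k+4^{-k}U$. Their union is therefore dense in
$\TP$.

\medskip
\emph{2. Splitting the interval.}
We construct families $\cS_1,\cS_2,\dots$ of compact subintervals of $J$ such
that all these intervals have disjoint interiors, $\#\cS_k\le Ck$, and
\begin{equation}\label{split}
4^{1-k}K_\Lambda(J)\subset\sum_{J'\in\cS_k}K_{\Lambda_k}(J'),\qquad
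\Lambda_k:=(d+1)2^{2-k}\Lambda .
\end{equation}
Let $\Delta_l=F(\eta_l)-F(\xi_l)$, with $[\xi_l,\eta_l]\subset J$, be a maximal
basis of the set of increments of $F$ on $J$. Then
$$
\osc_J(\zeta\cdot F)\le(d+1)\max_l|\zeta\cdot\Delta_l| .
$$
Let $g:J\to\R^p$ collect the components of $A$ and of the functions
$\one_{[\xi_l,\eta_l]}F'$, so that $p\le d^2+(d+1)^2$.

Put $O_0=J$. Given $O_{k-1}$, apply the Hobby--Rice theorem to
$\one_{O_{k-1}}g$. This divides $O_{k-1}$ into two sets $O_k$ and $O'_k$, on each
of which $g$ has half of its integral over $O_{k-1}$. The sets $O'_k$ are
disjoint and $\int_{O'_k}g=2^{-k}\int_Jg$. Up to finitely many points, $O'_k$ is
a union of at most $kp+1$ intervals; let $\cS_k$ consist of their closures. Then
$$
\sum_{J'\in\cS_k}\cQ_{J'}(\kappa)=2^{-k}\cQ_J(\kappa)
$$
and, for every $l$,
$$
2^{-k}|\zeta\cdot\Delta_l|
=\Big|\sum_{J'\in\cS_k}\int_{J'\cap[\xi_l,\eta_l]}\zeta\cdot F'\,d\xi\Big|
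\le\sum_{J'\in\cS_k}\osc_{J'}(\zeta\cdot F).
$$
Consequently the support function of the sum in \eqref{split} is at least
$$
\frac{2^{-k}\Lambda_k}{d+1}\osc_J(\zeta\cdot F)+\big(2^{-k}\Lambda_k\cQ_J(\kappa)\big)^{1/2}
\ge4^{1-k}\Big(\Lambda\osc_J(\zeta\cdot F)+\big(\Lambda\cQ_J(\kappa)\big)^{1/2}\Big).
$$
This proves \eqref{split}.

\medskip
\emph{3. Chaining.}
Fix $k_0\ge1$. For $k\le k_0$ and $y\in Y$, use \eqref{split} to write
$(0,4^{1-k}y)$ as a sum of vectors, one from each set $K_{\Lambda_k}(J')$ with
$J'\in\cS_k$. Let $Y(J')\subset K_{\Lambda_k}(J')$ be the set of summands so
assigned to $J'$. It has at most $9^d$ elements.

Number the intervals of $\cS_1\cup\dots\cup\cS_{k_0}$ from left to right as
$J^i=[\alpha_i,\beta_i]$, $1\le i\le L$, and define
$$
W_0=\{0\},\qquad W_i=W_{i-1}+Y(J^i),\qquad w_i(z)=\max_{y\in W_i}u(z+y).
$$
The order of the terms in a Minkowski sum is irrelevant, so
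$W_L\supset\{0\}\times V_{k_0}$. The vectors of $W_i$ and of $Y(J^i)$ have time
components of size at most $\Lambda_1|J|$, which is at most $T$ by
\eqref{small}. Thus each $w_i$ is a finite maximum of entropy solutions defined
for $t\ge T$, and $w_i\le\alpha+M$.

For $z\in\Omega'$ we have $w_i(z)=\max_{y\in Y(J^i)}w_{i-1}(z+y)$, and the points
$z+y$ belong to $(T,4T)\times\TP$. Apply Lemma \ref{lem:trans} to $w_{i-1}$ and
$J^i$, once for each $y\in Y(J^i)$. If $J^i\in\cS_k$, we find that
$$
\mathcal B_i:=\{z\in\Omega':w_i(z)>\beta_i,\ w_{i-1}(z)\le\alpha_i\}
\quad\text{satisfies}\quad
|\mathcal B_i|\le CT\Big(\frac{2^{-k}\Lambda M}{T}\Big)^{1/4}.
$$

Now let $z\in\Omega'$ satisfy $w_L(z)>\beta$ and $u(z)\le\alpha$. Let $i\ge1$ be
the first index with $w_i(z)>\beta_i$. Then $w_{i-1}(z)\le\alpha_i$, because
$w_0(z)\le\alpha\le\alpha_1$ and $\beta_{i-1}\le\alpha_i$ for $i\ge2$. Hence
$z\in\mathcal B_i$. Since $\sum_kk\,2^{-k/4}<\infty$, we obtain
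\begin{equation}\label{chain}
\Big|\Big\{(t,x)\in\Omega':\ \max_{y\in V_{k_0}}u(t,x+y)>\beta,\ u(t,x)\le\alpha\Big\}\Big|
\le CT\Big(\frac{\Lambda M}{T}\Big)^{1/4},
\end{equation}
with a constant independent of $k_0$.

\medskip
\emph{4. Passage to the limit.}
For $t\le3T$, the set $E=\{x:u(t,x)>\beta\}$ has positive measure, since
$\sup u(t)\ge\sup u(3T)$. Let $E'$ be the complement in $\TP$ of the union of the
sets $E-y$, $y\in\bigcup_kV_k$. The continuous function
$y\mapsto|E'\cap(E-y)|$ vanishes on a dense set, and its integral is $|E'||E|$.
Thus $|E'|=0$. Letting $k_0\to\infty$ in \eqref{chain}, we obtain \eqref{claim}
by monotone convergence.

\medskip
\emph{5. Proof of} (i).
Let $t=3T$ and $J_i=[a_i,b_i]$ with $b_1\le a_2$. We may assume that
$\D_*:=\min_i\D(J_i)>0$. Apply \eqref{claim} to $u$ and $J_2$. Apply it also to
$-u$ and $-J_1$: the function $-u$ is the entropy solution for the coefficients
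$-f(-\xi)$ and $A(-\xi)$, for which $-J_1$ has modulus $\D(J_1)$. Every point of
$\Omega'$ satisfies $u\le a_2$ or $u\ge b_1$, so
$$
T=|\Omega'|\le CT\Big(\frac{M}{T\D_*}\Big)^{1/4}.
$$
This is \eqref{upper}.

\medskip
\emph{6. Proof of} (ii) \emph{and} (iii).
Let $u$ take values in $J$. Let $\kappa\in\LL\setminus\{0\}$, let $\tau$ attain
the minimum in $\cN_J(\kappa)$, and put $\phi=\tau t+\kappa\cdot x$. For a smooth
$2\pi$-periodic function $\psi$, the weak formulation gives
$$
\frac{d}{dt}\int u\,\psi(\phi)\,dx
=\int\Big(\big(\tau u+\kappa\cdot f(u)\big)\psi'(\phi)
+\kappa^\top B(u)\kappa\,\psi''(\phi)\Big)dx .
$$
The functions $\psi'(\phi)$ and $\psi''(\phi)$ have mean zero in $x$. We may
therefore subtract constants from their coefficients, and obtain
\begin{equation}\label{moment}
\Big|\frac{d}{dt}\int u\,\psi(\phi)\,dx\Big|
\le\tfrac12\,\D_\kappa(J)\max\{\|\psi'\|_\infty,\|\psi''\|_\infty\}.
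\end{equation}

Given $t<h/(8\D(J))$, choose $\kappa$ with $t\D_\kappa(J)\le h/8$. Take
$u_0=\bar u+\frac h2\operatorname{sign}\cos(\kappa\cdot x)$, where $\bar u$ is
the midpoint of $J$, and take $\psi=\cos$. Then
$$
\|u(t)-\bar u\|_{L^1}\ge\int(u(t)-\bar u)\cos\phi\,dx
\ge\frac h\pi-\frac h{16}>\frac h4 .
$$
This proves (ii). Since $\osc u(t)\ge2\|u(t)-\bar u\|_{L^1}$, it also proves the
lower bound in \eqref{halflife}.

Finally, suppose that $u$ takes values in $I$, that $\osc u_0\le h$, and that
$\osc u(t)>h/2$. Then $(\inf u(t),\sup u(t))$ contains two adjacent compact
intervals of length $h/4$, and (i) gives $t\,\D_I(h/4)\le Ch$. This is the upper
bound in \eqref{halflife}. \qed

\begin{remark}[Two intervals are needed]\label{rem:two}
Let $d=2$, $P=(1,1)$, $A=0$ and $f(u)=((u-2)_+,\min\{u,1\})$. The three velocities
$(0,1)$, $(0,0)$, $(1,0)$ are not collinear, so $\D([\frac12,\frac52])>0$. For
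$0<\rho<\frac18$, consider the strips $H=\{0<x_2<\rho\}$ and $V=\{0<x_1<\rho\}$
and the moving rectangles
$$
X_+(t)=(t+\tfrac18,t+\tfrac14)\times(0,\rho),\qquad
X_-(t)=(0,\rho)\times(t+\tfrac58,t+\tfrac34).
$$
Let $X_0(t)=H\setminus V$ if $t\in[0,\frac12)$ modulo $1$, and $X_0(t)=H$
otherwise. Then $X_+\subset X_0$ and $X_0\cap X_-=\emptyset$ at all times. Put
$$
\tilde u=1-\one_{X_-}+\one_{X_0}+\one_{X_+}.
$$
Between consecutive half-integer times, each set $\{\tilde u>\xi\}$ moves rigidly
with velocity $a(\xi)$, so $\tilde u$ is an entropy solution there. At these
times it jumps by $\rho^2$ in $L^1$. Hence the solution $u$ with
$u_0=\tilde u(0)$ satisfies $\|u(t)-\tilde u(t)\|_{L^1}\le2t\rho^2$. As
$|X_\pm|=\rho/8$, we get $\inf u(t)<\frac12$ and $\sup u(t)>\frac52$ for
$t<1/(32\rho)$, while $\osc u_0=3$. Letting $\rho\to0$ shows that \eqref{upper}
fails for a single interval.
\end{remark}

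\section{Uniform Convergence and Rates: Proof of Theorem \ref{thm:rate}}

We divide the proof into four steps, and then give examples.

\medskip
\emph{1. Sufficiency of \eqref{N}.}
The function $\D_\kappa(J)$ is continuous on the compact set of pairs
$(\kappa,J)$ with $|\kappa|=1$, $J\subset I$ and $|J|=h$. Under \eqref{N} it is
positive there. Moreover,
\begin{equation}\label{hom}
\D_\kappa(J)\ge\min\{|\kappa|,|\kappa|^2\}\,\D_{\kappa/|\kappa|}(J).
\end{equation}
Hence $\D_I(h)>0$ for $0<h\le|I|$.

For $h<|I|$, let $h_j=2^jh$, and let $j_0$ be the first index with
$h_{j_0}\ge|I|$. By Theorem \ref{thm:main}(i), as in the last paragraph of
Step~6, the oscillation passes from at most $h_j$ to at most $h_{j-1}$ within the
time
$$
\frac{Ch_j}{\D_I(h_j/4)}\le8C\int_{h_j/8}^{h_j/4}\frac{ds}{\D_I(s)},\qquad1\le j\le j_0 .
$$
Summing over $j$ and using $\|u(t)-\bar u\|_{L^\infty}\le\osc u(t)$ gives
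\eqref{rate}. Thus (a) implies (b) and (c).

\medskip
\emph{2. Necessity of \eqref{N}.}
Suppose that \eqref{N} fails for $\kappa_0$ and $J=[\alpha,\beta]$. Then
$\D_\kappa(J)$ is unchanged when a multiple of $\kappa_0$ is added to $\kappa$.
By Minkowski's convex body theorem, $\LL\setminus\{0\}$ has points arbitrarily
close to the line $\R\kappa_0$. Hence $\D(J)=0$, and (c) fails by Theorem
\ref{thm:main}(ii).

For $j\ge1$, take a smooth $2\pi$-periodic function $\psi_j\ge0$ of mean one,
supported in a fraction $2^{-j-1}$ of the period. Choose
$\kappa_j\in\LL\setminus\{0\}$ such that
$$
\D_{\kappa_j}(J)\max\{\|\psi_j'\|_\infty,\|\psi_j''\|_\infty\}\le j^{-2}.
$$
Let $u_0=\beta$ on the union of the sets $\{\psi_j(\kappa_j\cdot x)>0\}$, and
$u_0=\alpha$ elsewhere. Then $\bar u\le(\alpha+\beta)/2$ and
$\int u_0\,\psi_j(\kappa_j\cdot x)\,dx=\beta$. By \eqref{moment},
$\sup u(t)\ge\beta-1/j$ for $t\le j$. Therefore $\sup u(t)=\beta$ for all $t$,
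and (b) fails.

\medskip
\emph{3. Proof of} (ii).
For small $h>0$, choose two disjoint compact intervals in $(\bar u,\bar u+h)$.
Their moduli are positive by Step~1. Since $\inf u(t)\le\bar u$, estimate
\eqref{upper} gives $\sup u(t)<\bar u+h$ for large $t$. The lower bound is
obtained in the same way.

\medskip
\emph{4. Proof of} (iii).
If $\D_I(s)\ge\gamma s^{m+1}$, the integral in \eqref{rate} is at most
$4^m/(m\gamma h^m)$. This gives the stated decay in $L^\infty$, hence in $L^q$.

Conversely, assume the decay in $L^q$, hence in $L^1$, and let $J\subset I$ have
length $h$. By Theorem \ref{thm:main}(ii), every $t<h/(8\D(J))$ satisfies
$h/4<Kt^{-1/m}$. Thus $\D(J)\ge h^{m+1}/(8(4K)^m)$. \qed

\begin{example}[Coefficients of finite type]
Let $m\ge1$ be an integer and $f,B\in C^{m+1}(I)$. Suppose that, for every
$\xi\in I$ and $|\kappa|=1$, at least one of the numbers
$$
\kappa\cdot f^{(j)}(\xi)\quad(2\le j\le m+1),\qquad
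\kappa^\top B^{(j)}(\xi)\kappa\quad(1\le j\le m+1)
$$
is not zero. By compactness, on each short interval $J$ one of them stays above
a fixed $c>0$ in modulus. If $|g^{(j)}|\ge c$ on $J$, the $j$-th finite
difference of $g$ gives $\osc_Jg\ge c\,2^{1-j}(|J|/j)^j$. With \eqref{hom}, this
yields $\D_I(h)\ge\gamma h^{m+1}$, so
$$
\|u(t)-\bar u\|_{L^\infty}\le Kt^{-1/m}.
$$
For $A=0$, the exponent $1/m$ is the nondegeneracy exponent of \cite{LPT}; see
\cite[Section 2]{Si}.

For the Burgers flux $f(u)=(u^2/2,\dots,u^{d+1}/(d+1))$, with $A=0$, we have
$m=d$. If $0\in I$, the frequency $(0,\dots,0,2\pi/P_d)$ shows that $\D_I(h)$ is
also at most a constant times $h^{d+1}$. The exact rate is therefore $t^{-1/d}$,
in every $L^q$.
\end{example}

\begin{example}[Dependence on the mean]
Take the Burgers flux with $d=2$ and $P=(2\pi,2\pi)$. Consider the data with a
given mean $\bar u$ and $|u_0-\bar u|\le1$. For $r\le1$, the moduli of
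$[\bar u-r,\bar u+r]$, of $\bar u\pm[\frac r8,\frac r4]$ and of
$\bar u\pm[\frac r4,\frac{3r}8]$ are all comparable to
$$
\delta(r)=r^2\min_{\kappa\in\mathbb Z^2\setminus\{0\}}
\big(|\kappa_1+2\bar u\kappa_2|+r|\kappa_2|\big),
$$
because all norms on cubic polynomials modulo affine ones are equivalent. By
Theorem \ref{thm:main}(i)--(ii), the worst-case time in which
$\|u-\bar u\|_{L^\infty}$ falls from $r$ to $r/2$ is comparable to $r/\delta(r)$.

If $\bar u$ is rational, $\delta(r)$ is comparable to $r^3$, and the exact rate
is $t^{-1/2}$. If $\bar u$ is badly approximable, Dirichlet's theorem shows that
$\delta(r)$ is comparable to $r^{5/2}$, and the exact rate is $t^{-2/3}$.
\end{example}

\begin{remark}[A rate under Panov's condition]\label{rem:panov}
Let $0<h\le M=\osc u_0$ and $J=[\bar u-h,\bar u+h]$. For small $\rho>0$, put
$$
\D^\rho=\min_{\kappa\in\LL,\ 0<|\kappa|\le\theta/\rho}\D_\kappa(J),\qquad
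\omega(\rho)=\sup_{|y|\le\rho}\|u_0(\cdot+y)-u_0\|_{L^1}.
$$
Under the condition of \cite{Pa20}, $\D^\rho>0$. We claim that
\begin{equation}\label{panov}
\|u(t)-\bar u\|_{L^1}\le4h+CM\Big(\Big(\frac M{t\,\D^\rho}\Big)^{1/4}
+\frac{\omega(\rho)}h\Big)^{1/2}.
\end{equation}
Letting $t\to\infty$, then $\rho\to0$, then $h\to0$ recovers Panov's theorem
under \eqref{ass}.

To prove \eqref{panov}, let $t=4T$, and define $U$ as in Step~1 of Section~3 with
$\Lambda=2\theta^2/\D^\rho$. The set $U+\{|y|\le\rho\}$ satisfies \eqref{flat}, so
every $y\in\TP$ can be written as $y_1+y_2$ with $y_1\in U$ and $|y_2|\le\rho$.
Apply Lemma \ref{lem:trans}, with $2M$ in place of $M$, to $(0,y_1)$, and apply
the $L^1$ contraction to $y_2$. This gives
$$
\int_T^{4T}\big|\{x:u(s,x+y)>\bar u+2h,\ u(s,x)\le\bar u-h\}\big|\,ds\le CT\varepsilon,
$$
where $\varepsilon=(M/(t\D^\rho))^{1/4}+\omega(\rho)/h$. The average of the
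integrand over $y$ is
$$
|\{u(s)>\bar u+2h\}|\;|\{u(s)\le\bar u-h\}|\ge\Phi\Psi/M^2,
$$
where $\Phi=\int(u(t)-\bar u-2h)_+dx$ and $\Psi=\int(\bar u-h-u(t))_+dx$. Hence
$\min\{\Phi,\Psi\}\le CM\sqrt\varepsilon$. Conservation of the mean gives
$\|u(t)-\bar u\|_{L^1}\le4h+2\min\{\Phi,\Psi\}$, and \eqref{panov} follows.
\end{remark}

\end{document}
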